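\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\def\ot{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\rf}[1]{(\ref{#1})}
\def\Gq{{G\!L_q(2)}}
\def\Gqe{\widetilde{G\!L}_q(2)}
\newcommand{\FU}{{\mathfrak U}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\SR}{{\mathsf R}}
\newcommand{\SH}{{\mathsf H}}
\newcommand{\SK}{{\mathsf K}}
\newcommand{\SE}{{\mathsf E}}
\newcommand{\SF}{{\mathsf F}}
\newcommand{\SX}{{\mathsf X}}
\newcommand{\SY}{{\mathsf Y}}
\DeclareMathOperator{\qdet}{qdet}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\begin{center}
{\large\bf Quantum determinant and its application to\\
the fundamental R--operators for Baxterized $\Gq$}\\[3mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Bytsko showed that the fundamental R--operators for two L--matrices
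associated with $\Gq$ are, up to a twist, complex powers of coproducts.
We give a short proof of this result, including uniqueness. It rests on
one fact: the quantum determinant of a product of two L--matrices is a
number, symmetric in the two spectral parameters. The symmetry makes the
difficult intertwining relations consequences of the obvious ones, and
the zeros of the determinant give uniqueness for the Liouville
L--matrix. No special functions are used, and the assumption that the
tensor square of the representation is multiplicity free is removed.
\end{abstract}

{\small\tableofcontents}

\section{Introduction: the problem and outline of the proof}

Let $L(\la)$ be a $2\times2$ matrix whose entries are operators on a
Hilbert space~$\CK$. Denote by $L^{(1)}$ and $L^{(2)}$ the matrices with
entries $L_{ij}\ot1$ and $1\ot L_{ij}$. A {\em fundamental R--operator}
for $L$ is an operator $\SR(\la)$ on $\CK\ot\CK$ such that, for all~$\mu$,
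\begin{equation}\label{RLL}
 \SR(\la)\,L^{(1)}(\la\mu)\,L^{(2)}(\mu)
 = L^{(1)}(\mu)\,L^{(2)}(\la\mu)\,\SR(\la)\,.
\end{equation}
It supplies local Hamiltonians for the lattice model built
from~$L$~\cite{TTF}.

Bytsko \cite{B} introduced two L--matrices, $g(\la)$ and $\hat g(\la)$,
for an extension $\Gqe$ of the quantum group~$\Gq$. The first describes
the lattice Liouville model of \cite{FT}, and the second the q--DST
model. His main results, Theorems~1 and~2 of \cite{B}, solve \rf{RLL}
for these matrices in any positive representation~$\pi$. They also
assert that the solutions are unique up to a scalar if $\pi\ot\pi$ is
multiplicity free. An R--operator for the q--DST model with $|q|<1$ had
been proposed in~\cite{KP}. For related models, R--operators have been
assembled from elementary factors, see, e.g.,~\cite{D,MT}.

In \cite{B}, Eq.~\rf{RLL} is split into components, and each component
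is verified. Most of them are Weyl relations and hold by inspection.
Three are not: one for $g(\la)$ and two for~$\hat g(\la)$. Two of these
three are treated by specially found identities. For the remaining one,
the R--operator is rewritten through quantum dilogarithms, an auxiliary
q--oscillator algebra is identified, and a difference equation is
solved. Uniqueness is obtained from a description of the center of
$\Gqe$ for generic~$q$, an extension of the comultiplication to $\Gqe$,
and the multiplicity assumption.

We will show that the three difficult components need not even be
written down. They follow from the easy ones, because the two products
of L--matrices in \rf{RLL} have the same quantum determinant. For
uniqueness, we recover the generators at both sites from the entries of
such a product and apply Schur's lemma.

The formulae for the R--operators, the twist in Section~\ref{SG}, and
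the treatment of the easy components are taken from~\cite{B}. The
one--site determinant also appears there, but it is not used in solving
\rf{RLL}. The quantum determinant and its multiplicativity go back
to~\cite{IK,KS}. Using it to fix one entry of a monodromy matrix by the
other three is a familiar step in Sklyanin's separation of variables,
see \cite{Sk} and \cite[Section~4.1]{NT}. Recovering local operators
from ratios of entries at a zero of the determinant is an idea of
Oota~\cite{O}. Our contribution is to apply these devices to
Eq.~\rf{RLL}. We derive what we need of them, and we invoke no lemma or
proposition of~\cite{B}.

Section~\ref{SD} contains the definitions and the determinant identity.
The two theorems are proved in Section~\ref{SR}.

\section{$\Gqe$ and the quantum determinant}\label{SD}

\subsection{Positive representations and L--matrices}

Fix $\gamma\in(0,\pi)$ and put $q^t=e^{i\gamma t}$ for $t\in\mathbb C$.
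The following two definitions are those of~\cite{B}.

\begin{defn}
The algebra $\Gqe$ is generated by $a$, $d$ and three mutually commuting
elements $b$, $c$, $\theta$, subject to
\begin{gather}
\label{weyl}
\begin{aligned}
 ab&=q\,ba\,, &\quad ac&=q\,ca\,, &\quad a\theta&=q^{-1}\theta a\,,\\
 bd&=q\,db\,, &\quad cd&=q\,dc\,, &\quad \theta d&=q^{-1}d\theta\,,
\end{aligned}\\
\label{Dq}
 ad-q\,bc=da-q^{-1}bc\equiv D_q\,.
\end{gather}
We denote by $\FU$ its quotient by one of the relations $\theta b=1$,
$\theta c=1$.
\end{defn}

\begin{defn}
A {\em positive} representation of $\FU$ is an irreducible representation
$\pi$ on a Hilbert space $\CK$ in which $a,b,c,d,\theta,D_q$, as well as
$q^{1/2}ax^{-1}$ and $q^{1/2}x^{-1}d$ for $x=b,c$, are strictly positive
self--adjoint operators.
\end{defn}

We fix such a representation and omit the symbol~$\pi$. The elements
$D_q$, $\eta\equiv\theta b$, and $\theta c$ commute with the generators,
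so they are positive numbers. In particular, $b$, $c$, and $\theta^{-1}$
are proportional to each other.

\begin{rem}\label{conv}
The operators are unbounded. We state and prove the theorems in the
operator calculus in which they are formulated in \cite{B} (see
Remarks~1, 2 and~4 there, and the two uniqueness arguments). As in
\cite{B}, domains are not discussed. The rules are the following.
\begin{itemize}
\item[i)] A strictly positive operator $h$ is invertible and has complex
powers. A Weyl relation $hx=q^m xh$ between positive operators, derived
from \rf{weyl}--\rf{Dq} identically in~$q$, is understood as
$h^t x h^{-t}=q^{mt}x$ for all~$t$.
\item[ii)] Commutation with an operator $\SF$ is understood in the strong
sense, so that it passes to sums, products, inverses, and powers.
Irreducibility of $\pi$ means that only scalars commute with all the
generators.
\end{itemize}
The formulae for the R--operators presuppose one analytic fact: if $u$
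and $v$ are strictly positive and $uv=q^2vu$ in the sense of~i), then the
closure of $u+v$ is strictly positive and self--adjoint~\cite{S,W}. The
sums in \rf{Del} and \rf{EH} below are all of this form.
\end{rem}

By \rf{Dq}, each of $a$, $d$ is expressed through the other one and~$b$.
Hence Schur's lemma takes the following form.
\begin{itemize}
\item[(S)] An operator on $\CK\ot\CK$ is a scalar if, in each of the two
tensor factors, it commutes with $b$ and with one of $a$,~$d$.
\end{itemize}

We will also use the standard fact \cite{FRT} that the coproducts
\begin{equation}\label{Del}
\begin{aligned}
 \Delta(a)&=a\ot a+b\ot c\,, &\qquad \Delta(b)&=a\ot b+b\ot d\,,\\
 \Delta(c)&=c\ot a+d\ot c\,, &\qquad \Delta(d)&=c\ot b+d\ot d
\end{aligned}
\end{equation}
obey the same commutation relations as $a,b,c,d$. The two L--matrices are
\begin{equation}\label{gg}
 g(x)=\begin{pmatrix} a & x\,b\\ x\,\theta+x^{-1}c & d\end{pmatrix},
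 \qquad
 \hat g(x)=\begin{pmatrix} x\,\theta+x^{-1}c & x^{-1}d\\
   x\,a & x\,b\end{pmatrix}.
\end{equation}

\subsection{Quantum determinant for two sites}

From now on $\la=q^t$, that is, $t=\log\la/\log q$. Accordingly,
$\la^{1/2}=q^{t/2}$, and replacing $\la$ by $1/\la$ means changing the
sign of~$t$. After a rescaling of $\mu$, Eq.~\rf{RLL} reads
\begin{equation}\label{RM}
 \SR(\la)\,M_\la(\mu)=M_{1/\la}(\mu)\,\SR(\la)\,,\qquad
 M_\la(\mu)\equiv L^{(1)}(\la^{1/2}\mu)\,L^{(2)}(\la^{-1/2}\mu)\,.
\end{equation}
Put $\epsilon=1$ if $L=g$ and $\epsilon=q$ if $L=\hat g$. For a matrix
function $m(\mu)$, define
\[
 \qdet m(\mu)=m_{11}(\mu)\,m_{22}(\mu/q)
   -\epsilon\,m_{12}(\mu)\,m_{21}(\mu/q)\,.
\]

\begin{lem}\label{QD}
Let $\rho(x)=D_q-q^{-1}\eta\,x^2$. For both L--matrices we have
\begin{equation}\label{qdet}
 \qdet M_\la(\mu)=\rho(\la^{1/2}\mu)\,\rho(\la^{-1/2}\mu)\,.
\end{equation}
Thus the determinant changes neither under $\la\to1/\la$ nor under
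conjugation of all entries by an invertible operator.
\end{lem}

\begin{proof}
Set $m^\vee=\left(\begin{smallmatrix} m_{22} & -\epsilon^{-1}m_{12}\\
-\epsilon\,m_{21} & m_{11}\end{smallmatrix}\right)$. The matrices
$g(x/q)^\vee$ and $\hat g(x/q)^\vee$ are, respectively,
\[
 \begin{pmatrix} d & -q^{-1}x\,b\\
  -q^{-1}x\,\theta-q\,x^{-1}c & a\end{pmatrix},\qquad
 \begin{pmatrix} q^{-1}x\,b & -x^{-1}d\\
  -x\,a & q^{-1}x\,\theta+q\,x^{-1}c\end{pmatrix}.
\]
Therefore, with the upper sign for $g$ and the lower sign for $\hat g$,
\begin{equation}\label{adj}
 L(x)\,L(x/q)^\vee=L(x/q)^\vee L(x)=\pm\rho(x)\cdot 1\,.
\end{equation}
Indeed, the off--diagonal entries vanish by \rf{weyl}, and the diagonal
ones are given by~\rf{Dq}. The operation $\vee$ is transposition followed
by conjugation with a numerical matrix. Hence $(mn)^\vee=n^\vee m^\vee$
whenever the entries of $m$ commute with those of~$n$. Using \rf{adj}
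twice, we get
$M_\la(\mu)\,M_\la(\mu/q)^\vee=\rho(\la^{1/2}\mu)\,\rho(\la^{-1/2}\mu)\cdot1$.
The upper left entry of this equality is~\rf{qdet}.
\end{proof}

\section{Fundamental R--operators}\label{SR}

In the matrices below, an asterisk stands for an operator that does not
depend on $\mu$ and whose form is irrelevant.

\subsection{The R--operator for $g(\la)$}\label{SG}

\begin{thm}[cf.~{\cite[Theorem 1]{B}}]\label{T1}
In every positive representation of $\FU$, the operator
\begin{equation}\label{R1}
 \SR(\la)=(c\ot b)^{-t/2}\,
 \bigl((a\ot b+b\ot d)(c\ot a+d\ot c)\bigr)^{t}\,(c\ot b)^{-t/2}\,,
 \qquad \la=q^t\,,
\end{equation}
solves \rf{RLL} for $L=g$. Every solution is a scalar multiple of it.
\end{thm}

\begin{proof}
Write $\SR(\la)=\SK^{-1}\SH^t\,\SK^{-1}$, where $\SK=(c\ot b)^{t/2}$ and
$\SH=\Delta(b)\Delta(c)$. In each tensor factor, the map
$x\mapsto\SK^{-1}x\,\SK$ multiplies $a$ by $\la^{1/2}$ and $d$ by
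$\la^{-1/2}$, and it fixes $b,c,\theta$. Hence
\begin{equation}\label{N}
 N_\la(\mu)\equiv\SK^{-1}M_\la(\mu)\,\SK=
 \begin{pmatrix}
  \la\,\Delta(a)+\mu^2\,b\ot\theta & \mu\,\Delta(b)\\
  \mu^{-1}\Delta(c)+\mu\,{*} & \la^{-1}\Delta(d)+\mu^2\,\theta\ot b
 \end{pmatrix},
\end{equation}
and \rf{RM} becomes $\SH^t N_\la\SH^{-t}=N_{1/\la}$.

By the relations of $\Gq$, conjugation by $\SH^t$ fixes $\Delta(b)$ and
multiplies $\Delta(a)$ by $\la^{-2}$ and $\Delta(d)$ by~$\la^2$. It also
fixes $b\ot\theta$, because
\[
 \Delta(b)\,(b\ot\theta)=q\,(b\ot\theta)\,\Delta(b)\,,\qquad
 \Delta(c)\,(b\ot\theta)=q^{-1}(b\ot\theta)\,\Delta(c)\,,
\]
and so it fixes $\theta\ot b=\eta^2(b\ot\theta)^{-1}$. Thus
$\SH^tN_\la\SH^{-t}$ and $N_{1/\la}$ can differ only in the lower left
entry. By Lemma~\ref{QD}, they have the same quantum determinant. Since
their common upper right entry $\mu\,\Delta(b)$ is invertible, they are
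equal.

If $\SR'$ is another solution, then $\SF=\SH^{-t}\,\SK\,\SR'\,\SK$
commutes with the entries $N_{ij}$ of $N_\la(\mu)$ for all~$\mu$. In
particular, it commutes with $b\ot\theta$ and~$\Delta(c)$. Let $x_0$ be a
zero of~$\rho$, and note that $x_0\neq0$. By \rf{adj},
\[
 M_\la(\la^{1/2}x_0)\,g^{(2)}(x_0/q)^\vee=0\,,\qquad
 g^{(1)}(x_0/q)^\vee\,M_\la(\la^{-1/2}x_0)=0\,.
\]
Take the upper right entries of these equalities and conjugate them
by~$\SK$. Up to nonzero numerical factors, we obtain
\[
 1\ot ab^{-1}\propto N_{12}^{-1}N_{11}\big|_{\mu=\la^{1/2}x_0}\,,\qquad
 b^{-1}d\ot1\propto N_{22}\,N_{12}^{-1}\big|_{\mu=\la^{-1/2}x_0}\,.
\]
So $\SF$ commutes with these two operators. Since
$c^{-1}a\propto ab^{-1}$ and $c^{-1}d\propto b^{-1}d$, it also commutes
with
\[
 (1\ot c^{-1}a+c^{-1}d\ot1)\,\Delta(c)^{-1}=(c\ot c)^{-1}.
\]
The product and the ratio of $c\ot c$ and $b\ot\theta$ are proportional
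to $b^2\ot1$ and $1\ot b^2$. Hence $\SF$ commutes with $b\ot1$ and
$1\ot b$, and then with $1\ot a$ and $d\ot1$. By~(S), it is a scalar.
\end{proof}

\begin{rem}
The asterisk in \rf{N} is $\la\,\theta\ot a+\la^{-1}d\ot\theta$. In
\cite{B}, this operator is multiplied by $\Delta(b)$, and the product is
rearranged into four terms whose intertwining properties are then
checked. That rearrangement turns out to be the coefficient of $\mu^2$ in
$\qdet N_\la(\mu)$, which explains why it exists.
\end{rem}

\subsection{The R--operator for $\hat g(\la)$}

\begin{thm}[cf.~{\cite[Theorem 2]{B}}]\label{T2}
In every positive representation of $\FU$, the operator
\begin{equation}\label{R2}
 \hat\SR(\la)=\bigl(ac\ot\theta d+bc\ot ad-q\,bc\ot bc\bigr)^t\,,
 \qquad\la=q^t\,,
\end{equation}
solves \rf{RLL} for $L=\hat g$. Every solution is a scalar multiple of it.
\end{thm}

\begin{proof}
Put
\begin{equation}\label{EH}
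 \hat\SH=ac\ot\theta d+D_q\,bc\ot1\,,\qquad \SE=a\ot\theta+b\ot a\,.
\end{equation}
By \rf{Dq}, we have $\hat\SR(\la)=\hat\SH^t$ and
\begin{equation}\label{HE}
 \hat\SH=\SE\,(c\ot d)-q\,bc\ot bc\,.
\end{equation}
Multiplying the two L--matrices, we find
\begin{equation}\label{Mh}
 M_\la(\mu)=\begin{pmatrix}
  \mu^2\,\theta\ot\theta+\mu^{-2}c\ot c+{*} & \mu^{-2}c\ot d+{*}\\
  \mu^2\,\SE+\la\,a\ot c & \mu^2\,b\ot b+\la\,a\ot d
 \end{pmatrix}.
\end{equation}
By \rf{weyl}, each of the two summands of $\hat\SH$ in \rf{EH} commutes
with $b\ot b$, $c\ot c$, $\theta\ot\theta$, and $c\ot d$. Then \rf{HE}
shows that $\hat\SH$ commutes with~$\SE$. Again term by term,
$\hat\SH\,x=q^{-2}x\,\hat\SH$ for $x=a\ot c$ and $x=a\ot d$. Therefore
\[
 \hat\SH^tM_\la(\mu)\,\hat\SH^{-t}-M_{1/\la}(\mu)=
 \begin{pmatrix}\SX&\SY\\0&0\end{pmatrix},
\]
where $\SX$ and $\SY$ do not depend on~$\mu$. By Lemma~\ref{QD}, the two
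matrices on the left have the same quantum determinant. The determinant
is linear in the first row, so its coefficients at $\mu^2$ and $\mu^0$
give
\[
 \SX\,(b\ot b)=q\,\SY\,\SE\,,\qquad \SX\,(a\ot d)=q\,\SY\,(a\ot c)\,.
\]
Multiply these equalities from the right by $c\ot d$ and by
$q\,a^{-1}bc\ot b$, respectively. Both left hand sides become
$\SX\,(bc\ot bd)$. Subtracting and using \rf{HE}, we get
$\SY\,\hat\SH=0$. Hence $\SY=0$ and $\SX=0$, which proves~\rf{RM}.

If $\hat\SR'$ is another solution, then $\SF=\hat\SH^{-t}\,\hat\SR'$
commutes with the coefficients of~\rf{Mh}. These include $b\ot b$,
$c\ot d$, $a\ot d$, and~$\SE$. By \rf{HE}, $\SF$ commutes with $\hat\SH$,
and hence with
\[
 \bigl(D_q+q\,\eta\,(b\ot b)^{-1}(a\ot d)\bigr)\,\hat\SH^{-1}
 =(bc\ot1)^{-1}.
\]
It therefore commutes, in turn, with $b\ot1$, $1\ot b$, $1\ot d$, and
$a\ot1$. By~(S), it is a scalar.
\end{proof}

\subsection{Reductions}

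\begin{rem}
Positive representations of the q--oscillator algebra are those with
$b=c=\theta^{-1}$. So Theorems~\ref{T1} and~\ref{T2} contain
Proposition~8 of~\cite{B}. They also give uniqueness for both of its
R--operators, whereas that proposition asserts it only for the second.
\end{rem}

\begin{rem}
Lemma~\ref{QD} remains true for $c=0$, where $g(\la)$ becomes the
Volterra L--matrix, and the upper right entry of $M_\la(\mu)$ is still
invertible. Hence, for an invertible $\SR(\la)$, the lower left component
of \rf{RLL} again follows from the other three. This is the component
for which the proof of Theorem~3 in \cite{B} employs quantum
dilogarithms. On the other hand, our uniqueness argument for $g(\la)$
requires $\Delta(c)$ to be invertible and $\rho$ to have a zero. This
agrees with the families of solutions found in \cite{B} for $c=0$ and
for $\theta=0$.
\end{rem}

\section{Conclusion}

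For both L--matrices of $\Gqe$, the components of the intertwining
equation that are Weyl relations imply all the others, through the
symmetry of the quantum determinant. The entries of the two--site product
act irreducibly, so the solutions are unique for every positive
representation and every $\gamma\in(0,\pi)$. The proof does not need
quantum dilogarithms, a description of the center, a coproduct
of~$\theta$, or the non--standard comultiplication of~\cite{B}.

\end{document}
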